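\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\BCZ}{\operatorname{BCZ}}
\newcommand{\slope}{\operatorname{slope}}
\newcommand{\Id}{\operatorname{Id}_2}
\newcommand{\w}{\mathfrak{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\title{A Short Derivation of the Boca-Cobeli-Zaharescu Map Analogue for the Hecke Triangle Groups $G_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two neighboring denominators in a Farey sequence determine the next one, by a rule known as the Boca-Cobeli-Zaharescu (BCZ) map. In 2018, D. Taha found the corresponding map for the orbits $\Lambda_q = G_q(1,0)^T$ of the Hecke triangle groups $G_q$, by first arranging those orbits in Stern-Brocot trees. We give a short, self-contained proof of his theorem, for every $q \geq 3$, that needs no tree (Theorem~\ref{thm:main}). It rests on two observations: the set $\{0\} \cup [1,\infty)$ is closed under addition and multiplication, and a half-plane meets an ellipse in an arc. We also recover the next-term algorithm and the cross section to the horocycle flow.
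\end{abstract}

\section{Introduction}

Let $\mathcal{F}(Q)$ be the \emph{Farey sequence} of reduced fractions in $[0,1]$ with denominators at most $Q$. F. Boca, C. Cobeli, and A. Zaharescu \cite{BCZ} studied its statistics through the map
\begin{equation*}
(a,b) \mapsto \left(b,\ -a + \left\lfloor \frac{1+a}{b} \right\rfloor b\right)
\end{equation*}
of the triangle $\{0 < a, b \leq 1,\ a + b > 1\}$. If $q_1, q_2, q_3$ are successive denominators in $\mathcal{F}(Q)$, this map sends $(q_1/Q, q_2/Q)$ to $(q_2/Q, q_3/Q)$.

J. Athreya and Y. Cheung \cite{AC} recognized it as a first return map of the horocycle flow on $\SL(2,\RR)/\SL(2,\ZZ)$. Similar sections were then found for the golden L by J. Athreya, J. Chaika, and S. Leli\`evre \cite{ACL}, for the octagon by C. Uyanik and G. Work \cite{UW}, and for finite covers by B. Heersink \cite{Heersink}. D. Taha \cite[Theorem 2.2]{Taha} computed the section, the return time, and the return map for all the Hecke triangle groups $G_q = \langle S, T_q \rangle$, $q \geq 3$, where
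\begin{equation*}
S = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \qquad T_q = \begin{pmatrix} 1 & \lambda_q \\ 0 & 1 \end{pmatrix}, \qquad \lambda_q = 2\cos\left(\frac{\pi}{q}\right).
\end{equation*}
In such computations, the main task is to decide which vector of least positive slope lies in a given vertical strip. Later work treats this task for the regular $2n$-gons \cite{Berman}, proves a finiteness theorem for all Veech surfaces \cite{KSW}, and gives a search procedure that has been carried out for the double heptagon \cite{AlAssal}. For $G_q$ with $q$ arbitrary, Taha's proof is the only one we know of; its sequel \cite{Taha2} quotes the result.

That proof takes the discreteness of $\Lambda_q = G_q(1,0)^T$ as known. It describes the unimodular pairs in $\Lambda_q$ by a descent on a quadratic form, shows by wedge product and growth estimates that a Stern-Brocot process exhausts $\Lambda_q$, determines the stabilizer of $\Lambda_q$, and finally compares the positions of two families of lines crossing a triangle. In this paper, we replace everything before the last stage by one fact with a one-paragraph proof: no entry of a matrix in $G_q$ has absolute value strictly between $0$ and $1$. We replace the comparison of lines by the convexity of an ellipse and one determinant. The resulting proof of Taha's theorem uses no outside result, not even the discreteness of $G_q$.

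Several ingredients are not ours. The bound on the entries appears in the work of C. L. Lang and M. L. Lang \cite[Lemma 3.3]{LL}, where it is proved by induction over a tessellation by ideal $q$-gons, and in \cite[Corollary 2.1]{Taha}, where it is deduced from the tree. We read it off from the standard factorization of elements of $G_q$ into non-negative matrices; for these matrices see \cite{SS, CR}. Reduction to the nearest multiple of $\lambda_q$ goes back to D. Rosen \cite{Rosen}, and the last claim of Proposition~\ref{prop:gap} is \cite[Lemma 3.4]{LL}, with the same argument. The ellipse, the sectors between the vectors $\w_j$ defined below, and the final matrix computation are taken from \cite{Taha}. The estimate within a sector is modeled on the classical one for Farey neighbors \cite[Chapter III]{HW}. Our contribution is the shorter route through these ideas.

\subsection{Organization}

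\begin{itemize}
\item In Section~\ref{sec:main}, we bound the entries of the matrices in $G_q$ (Proposition~\ref{prop:gap}) and prove Taha's theorem (Theorem~\ref{thm:main}). The next-term algorithm follows (Corollary~\ref{cor:next}).
\item In Section~\ref{sec:cross}, which is not needed for the main theorem, we deduce that the BCZ map analogue gives a cross section to the horocycle flow (Theorem~\ref{thm:cross}).
\end{itemize}

\subsection{Notation}

We fix $q \geq 3$, and abbreviate $\theta = \pi/q$, $\lambda = \lambda_q \in [1,2)$, $T = T_q$, and $U = TS$. Set
\begin{equation*}
y_j = \frac{\sin j\theta}{\sin \theta}, \qquad \text{so that } y_0 = y_q = 0 \text{ and } y_1, \dots, y_{q-1} \geq 1.
\end{equation*}
Since $U(x,y)^T = (\lambda x - y, x)^T$ and $y_{j+1} = \lambda y_j - y_{j-1}$, we have
\begin{equation*}
\w_j := U^j (1,0)^T = (y_{j+1}, y_j)^T = \begin{pmatrix} 1 & \cot\theta \\ 0 & \csc\theta \end{pmatrix} \begin{pmatrix} \cos j\theta \\ \sin j\theta \end{pmatrix}.
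\end{equation*}
Thus $\w_0, \dots, \w_{2q-1}$ lie on an ellipse, in this cyclic order. Also $\w_{j+q} = -\w_j$, so $U^q = -\Id = S^2$ and $\Lambda_q = -\Lambda_q$. In particular, $\Lambda_q$ contains $\w_0 = (1,0)^T$, $\w_1 = (\lambda, 1)^T$, and $\w_{q-1} = (0,1)^T$. As $T$ has columns $\w_0, \w_1$, the matrix with columns $\w_j, \w_{j+1}$ is
\begin{equation}
\label{eq:M}
M_j := \begin{pmatrix} y_{j+1} & y_{j+2} \\ y_j & y_{j+1} \end{pmatrix} = U^j T = -U^{j+1} S \in G_q.
\end{equation}

We write $\mathbf{u} \wedge \mathbf{v}$ for the determinant with columns $\mathbf{u}, \mathbf{v}$, and $S_\tau$ for the strip $\{(x,y)^T \mid 0 < x \leq \tau\}$. For $s, b \in \RR$ and $a > 0$, let
\begin{equation*}
h_s = \begin{pmatrix} 1 & 0 \\ -s & 1 \end{pmatrix}, \qquad g_{a,b} = \begin{pmatrix} a & b \\ 0 & a^{-1} \end{pmatrix}.
\end{equation*}
The shear $h_s$ preserves first coordinates and lowers slopes by $s$.

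\section{The Orbits $\Lambda_q = G_q(1,0)^T$ and Their Boca-Cobeli-Zaharescu Map Analogue}
\label{sec:main}

\subsection{The Coordinates of the Vectors in $\Lambda_q$}

\begin{proposition}
\label{prop:gap}
The group $G_q$ and the orbit $\Lambda_q$ have these properties.
\begin{enumerate}
\item Every non-zero entry of a matrix in $G_q$ has absolute value at least $1$. Hence so does every non-zero coordinate of a vector in $\Lambda_q$.
\item The vectors of $\Lambda_q$ on the coordinate axes are $\pm(1,0)^T$ and $\pm(0,1)^T$.
\item If $(x,1)^T \in \Lambda_q$, then $x \in \lambda\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
The matrices $S$ and $U$ generate $G_q$, and $S^2 = U^q = -\Id$. So, up to sign, each element of $G_q$ is a word in which $S$ alternates with powers $U^m$, $1 \leq m \leq q-1$. Multiplying by $S$ on either side only permutes the entries and changes their signs. We may therefore assume that the word is a possibly empty product of blocks $U^m S$. By \eqref{eq:M}, it is then, up to sign, a product of matrices from among $M_0, \dots, M_{q-2}$. These have their entries in $\{0\} \cup [1,\infty)$, a set closed under addition and multiplication. This gives the first claim.

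If a matrix in $G_q$ has first column $(x,0)^T$ or $(0,x)^T$, then its determinant forces another entry to be $\pm 1/x$. So $|x| = 1$ by the first claim, which gives the second.

For the third, pick $n \in \ZZ$ with $|x - n\lambda| \leq \lambda/2 < 1$. The vector $(x - n\lambda, 1)^T = T^{-n}(x,1)^T$ is in $\Lambda_q$, so $x - n\lambda = 0$ by the first claim.
\end{proof}

\subsection{The Boca-Cobeli-Zaharescu Map Analogue for $\Lambda_q$}

The \emph{$G_q$-Farey triangle} is
\begin{equation*}
\mathscr{T}^q = \{(a,b) \in \RR^2 \mid 0 < a \leq 1,\ 1 - \lambda a < b \leq 1\}.
\end{equation*}
Given a point $(a,b)$, we denote the first coordinate of $g_{a,b}\w_j$ by
\begin{equation*}
t_j = t_j(a,b) := (a,b)^T \cdot \w_j.
\end{equation*}

\begin{theorem}[{Taha \cite[Theorem 2.2]{Taha}}]
\label{thm:main}
For every $q \geq 3$, the three statements below hold.
\begin{enumerate}
\item Let $A \in \SL(2,\RR)$, and suppose that $A\Lambda_q$ contains a horizontal vector of length at most $1$. Then $A\Lambda_q = g_{a,b}\Lambda_q$ for exactly one $(a,b) \in \mathscr{T}^q$, and $a$ is the length of that vector. We say that $(a,b)$ \emph{represents} $A\Lambda_q$.

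\item For each $(a,b) \in \mathscr{T}^q$, some vector of $g_{a,b}\Lambda_q \cap S_1$ has least positive slope. That slope is the least $s > 0$ for which $h_s g_{a,b}\Lambda_q$ contains a horizontal vector of length at most $1$. We denote it by $R_q(a,b)$, and we denote by $\BCZ_q(a,b)$ the point of $\mathscr{T}^q$ representing $h_{R_q(a,b)} g_{a,b}\Lambda_q$.

\item The sets
\begin{equation*}
\mathscr{T}_i^q = \{(a,b) \in \mathscr{T}^q \mid t_{i-1} > 1 \geq t_i\}, \qquad i = 2, \dots, q-1,
\end{equation*}
partition $\mathscr{T}^q$. For $(a,b) \in \mathscr{T}_i^q$, the unique vector of least positive slope in $g_{a,b}\Lambda_q \cap S_1$ is $g_{a,b}\w_i$, and
\begin{equation*}
R_q(a,b) = \frac{y_i}{a t_i}, \qquad \BCZ_q(a,b) = \left(t_i,\ t_{i+1} + k\lambda t_i\right), \qquad \text{where } k = \left\lfloor \frac{1 - t_{i+1}}{\lambda t_i} \right\rfloor.
\end{equation*}
\end{enumerate}
\end{theorem}

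\begin{proof}
Since $g_{\alpha,\beta}T^k = g_{\alpha, \beta + k\lambda\alpha}$, for $0 < \alpha \leq 1$ and $\beta \in \RR$ we have
\begin{equation}
\label{eq:reduce}
g_{\alpha,\beta}\Lambda_q = g_{\alpha, \beta + k\lambda\alpha}\Lambda_q \quad \text{and} \quad (\alpha, \beta + k\lambda\alpha) \in \mathscr{T}^q, \qquad \text{where } k = \left\lfloor \frac{1-\beta}{\lambda\alpha} \right\rfloor.
\end{equation}

For the first claim, write the horizontal vector as $(a,0)^T = A\gamma(1,0)^T$ with $0 < a \leq 1$ and $\gamma \in G_q$. Then $A\gamma = g_{a,\beta}$ for some $\beta$, and \eqref{eq:reduce} supplies a representative $(a,b)$. Let $(a',b')$ be another. The horizontal vectors of $g_{a',b'}\Lambda_q$ are $\pm(a',0)^T$ by Proposition~\ref{prop:gap}(2), so $a' = a$. Next, $\Lambda_q$ contains
\begin{equation*}
g_{a,b}^{-1} g_{a,b'} (0,1)^T = \left((b'-b)/a,\ 1\right)^T,
\end{equation*}
so $b' - b \in \lambda a\ZZ$ by Proposition~\ref{prop:gap}(3). As $|b'-b| < \lambda a$, we get $b' = b$.

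We prove the other two claims together, in four steps. Fix $(a,b) \in \mathscr{T}^q$, and put $g = g_{a,b}$.

\medskip
\emph{Step 1: The partition.} The inequalities that define $\mathscr{T}^q$ read $0 < t_0 \leq 1$, $t_1 > 1$, and $t_{q-1} \leq 1$. The half-plane $\{\mathbf{v} \mid (a,b)^T \cdot \mathbf{v} > 1\}$ meets the ellipse through the $\w_j$ in an arc, and this arc contains $\w_1$ but neither $\w_0$ nor $\w_{q-1}$. Hence there is an $i \in \{2, \dots, q-1\}$ with
\begin{equation}
\label{eq:pattern}
t_1, \dots, t_{i-1} > 1 \geq t_i, \dots, t_{q-1}.
\end{equation}
So $(a,b)$ belongs to $\mathscr{T}_i^q$, and to none of the other sets.

\medskip
\emph{Step 2: The vector $g\w_i$ is in the strip.} We have $g\w_j = (t_j, y_j/a)^T$. The identity $\det(gM_{i-1}) = 1$ therefore gives
\begin{equation*}
t_i y_{i-1} = t_{i-1} y_i - a > 1 - a \geq 0.
\end{equation*}
Thus $0 < t_i \leq 1$, and $g\w_i$ is a vector in $S_1$ of positive slope $y_i/(a t_i)$.

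\medskip
\emph{Step 3: No other vector comes first.} Suppose that $\mathbf{v} \in \Lambda_q$, $g\mathbf{v} \in S_1$, and $0 < \slope(g\mathbf{v}) \leq \slope(g\w_i)$. As $g$ preserves wedge products and $g\w_0 = (a,0)^T$, this gives $\mathbf{v} \wedge \w_0 < 0 \leq \mathbf{v} \wedge \w_i$. Choose $j \in \{1, \dots, i\}$ with $\mathbf{v} \wedge \w_{j-1} < 0 \leq \mathbf{v} \wedge \w_j$. By Cramer's rule,
\begin{equation*}
\mathbf{v} = \alpha\w_{j-1} + \beta\w_j, \qquad \alpha = \mathbf{v} \wedge \w_j \geq 0, \qquad \beta = \w_{j-1} \wedge \mathbf{v} > 0.
\end{equation*}
The key point is that $(\alpha,\beta)^T = M_{j-1}^{-1}\mathbf{v}$ is itself in $\Lambda_q$. By Proposition~\ref{prop:gap}(1), we have $\beta \geq 1$, and either $\alpha = 0$ or $\alpha \geq 1$. Now the first coordinate of $g\mathbf{v}$ is
\begin{equation*}
\alpha t_{j-1} + \beta t_j \leq 1,
\end{equation*}
and $t_0, \dots, t_i$ are all positive. So $t_j \leq 1$, which by \eqref{eq:pattern} means that $j = i$. Then $t_{i-1} > 1$ forces $\alpha = 0$, and Proposition~\ref{prop:gap}(2) gives $\beta = 1$. That is, $\mathbf{v} = \w_i$.

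\medskip
\emph{Step 4: The formulas.} The set $h_s g\Lambda_q$ contains a horizontal vector of length at most $1$ exactly when $s$ is the slope of a vector in $g\Lambda_q \cap S_1$. By Steps 2 and 3, the least positive such $s$ exists, and equals $R = y_i/(a t_i)$. The matrix $h_R g M_i$ has determinant $1$, first row $(t_i, t_{i+1})$, and horizontal first column $h_R g\w_i$. It is therefore $g_{t_i, t_{i+1}}$. As $M_i \in G_q$, we get $h_R g\Lambda_q = g_{t_i,t_{i+1}}\Lambda_q$, and \eqref{eq:reduce} gives the formula for $\BCZ_q(a,b)$.
\end{proof}

\subsection{The $G_q$-Next-Term Algorithm}

As in \cite[Theorem 2.3]{Taha}, a rescaling turns the theorem into a rule for listing the vectors in any vertical strip.

\begin{corollary}
\label{cor:next}
Let $A \in \SL(2,\RR)$, $\tau > 0$, and $\mathbf{u}_0 \in A\Lambda_q \cap S_\tau$. Then $\mathbf{u}_0$ is followed in $A\Lambda_q \cap S_\tau$ by vectors $\mathbf{u}_1, \mathbf{u}_2, \dots$ of consecutive slopes. Put $B_n = g_{1/\tau, 0}\, h_{\slope(\mathbf{u}_n)}$, and let $(a_n, b_n)$ represent $B_n A\Lambda_q$. Then $\mathbf{u}_n$ has first coordinate $\tau a_n$, and
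\begin{equation*}
(a_{n+1}, b_{n+1}) = \BCZ_q(a_n, b_n), \qquad \slope(\mathbf{u}_{n+1}) = \slope(\mathbf{u}_n) + \tau^{-2} R_q(a_n, b_n).
\end{equation*}
\end{corollary}

\begin{proof}
The matrix $B_n$ divides first coordinates by $\tau$, and turns the slope $m$ into $\tau^2(m - \slope(\mathbf{u}_n))$. So it maps $S_\tau$ onto $S_1$, and makes $\mathbf{u}_n$ horizontal, necessarily of length $a_n$. By Theorem~\ref{thm:main}, there is a unique next vector $\mathbf{u}_{n+1}$, and $R_q(a_n,b_n) = \tau^2(\slope(\mathbf{u}_{n+1}) - \slope(\mathbf{u}_n))$. Hence $h_{R_q(a_n,b_n)} B_n = B_{n+1}$, and we conclude by induction.
\end{proof}

\section{The Cross Section to the Horocycle Flow on $\SL(2,\RR)/G_q$}
\label{sec:cross}

In this section only, we use the classical fact that $G_q$ is a discrete subgroup of $\SL(2,\RR)$ of finite covolume \cite{Hecke}. Let $\mu_q$ be the invariant probability measure on $X_q = \SL(2,\RR)/G_q$, and let $dm_q = \frac{2}{\lambda}\,da\,db$ on $\mathscr{T}^q$.

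The set $A\Lambda_q$ determines the coset $AG_q$. Indeed, suppose that $B \in \SL(2,\RR)$ preserves $\Lambda_q$, and choose $\gamma \in G_q$ such that $\gamma B$ fixes $(1,0)^T$. The second column of $\gamma B$ is then a vector $(x,1)^T \in \Lambda_q$, so $\gamma B$ is a power of $T$ by Proposition~\ref{prop:gap}(3). Theorem~\ref{thm:main} thus identifies $\mathscr{T}^q$ with the set $\Omega_q$ of cosets $AG_q$ for which $A\Lambda_q$ contains a horizontal vector of length at most $1$.

The next statement is \cite[Theorem 3.1]{Taha}. The proof there invokes the Dani-Smillie theorem, but a direct argument is enough.

\begin{theorem}
\label{thm:cross}
The map $\BCZ_q$ is a bijection of $\mathscr{T}^q$ that preserves $m_q$. The map $\Phi(a,b,s) = h_s g_{a,b} G_q$ is a bijection from
\begin{equation*}
D = \{(a,b,s) \mid (a,b) \in \mathscr{T}^q,\ 0 \leq s < R_q(a,b)\}
\end{equation*}
onto a subset of $X_q$ of full measure, and it carries $dm_q\,ds$ to a multiple of $\mu_q$. In other words, the horocycle flow on $(X_q, \mu_q)$ is the suspension of $(\mathscr{T}^q, m_q, \BCZ_q)$ under the roof $R_q$.
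\end{theorem}

\begin{proof}
Let $Z(A) = \{s \mid h_s AG_q \in \Omega_q\}$, which is the set of slopes of $A\Lambda_q \cap S_1$. By Theorem~\ref{thm:main}, every element of $Z(A)$ has an immediate successor, at distance $R_q = y_i/(a t_i) \geq 1$. Conjugation by $J = \operatorname{diag}(1,-1)$ inverts $S$ and $T$, so $J\Lambda_q = \Lambda_q$ and $Z(JAJ) = -Z(A)$. Every element of $Z(A)$ therefore has an immediate predecessor too. It follows that $\BCZ_q$ is a bijection. It preserves $m_q$ because, on each set where $i$ and $k$ are constant, it is the linear map $(a,b) \mapsto (a,b)M_i T^k$ of determinant $1$.

It also follows that a non-empty $Z(A)$ has a largest non-positive element. The equation $AG_q = \Phi(a,b,s)$, with $(a,b,s) \in D$, says precisely that $-s$ is this element and that $(a,b)$ represents $h_{-s}A\Lambda_q$. So $\Phi$ maps $D$ bijectively onto $\{AG_q \mid Z(A) \neq \emptyset\}$.

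As $\Lambda_q$ is countable, $A\Lambda_q$ has no vertical vector for almost every $A$. Take such an $A$, and a vector $A\gamma(1,0)^T$ with $\gamma \in G_q$. If $(x,x')$ is the first row of $A\gamma$, then $A\gamma T^n (0,1)^T \in A\Lambda_q$ has first coordinate $x' + n\lambda x$. This is non-zero, and for a suitable $n$ its absolute value is at most $\frac{\lambda}{2}|x|$. Repeating this step, and changing sign if necessary, we reach a vector in $S_1$, since $\lambda < 2$. Hence $\Phi(D)$ has full measure.

Finally, the matrix $h_s g_{a,b}$ has entries $A_{11} = a$, $A_{12} = b$, and $A_{21} = -sa$. In these coordinates, the Haar measure $dA_{11}\,dA_{12}\,dA_{21}/|A_{11}|$ of $\SL(2,\RR)$ is $da\,db\,ds$. As $\Phi$ is injective with image of full measure, it carries this measure to a multiple of $\mu_q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlAssal} Al Assal, F., Ali, N., Arengo, U., McAdam, T., Newman, C., Scully, N., \& Zhou, S. (2025). Slope gap distribution of the double heptagon and an algorithm for determining winning vectors. arXiv:2508.19252.

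\bibitem{ACL} Athreya, J. S., Chaika, J., \& Leli\`evre, S. (2015). The gap distribution of slopes on the golden L. Contemporary Mathematics, 631, 47--62.

\bibitem{AC} Athreya, J. S., \& Cheung, Y. (2014). A Poincar\'e section for the horocycle flow on the space of lattices. International Mathematics Research Notices, 2014(10), 2643--2690.

\bibitem{Berman} Berman, J., McAdam, T., Miller-Murthy, A., Uyanik, C., \& Wan, H. (2021). Slope gap distribution of saddle connections on the $2n$-gon. arXiv:2109.04495.

\bibitem{BCZ} Boca, F. P., Cobeli, C., \& Zaharescu, A. (2001). A conjecture of R. R. Hall on Farey points. Journal f\"ur die Reine und Angewandte Mathematik, 535, 207--236.

\bibitem{CR} Culp-Ressler, W. (2000). Rational period functions on the Hecke groups. arXiv:math/0007193.

\bibitem{HW} Hardy, G. H., \& Wright, E. M. (1979). An Introduction to the Theory of Numbers (5th ed.). Clarendon Press.

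\bibitem{Hecke} Hecke, E. (1936). \"Uber die Bestimmung Dirichletscher Reihen durch ihre Funktionalgleichung. Mathematische Annalen, 112, 664--699.

\bibitem{Heersink} Heersink, B. (2016). Poincar\'e sections for the horocycle flow in covers of $\SL(2,\RR)/\SL(2,\ZZ)$ and applications to Farey fraction statistics. Monatshefte f\"ur Mathematik, 179(3), 389--420.

\bibitem{KSW} Kumanduri, L., Sanchez, A., \& Wang, J. (2021). Slope gap distributions of Veech surfaces. arXiv:2102.10069.

\bibitem{LL} Lang, C. L., \& Lang, M. L. (2016). Arithmetic and geometry of the Hecke groups. Journal of Algebra, 460, 392--417. Lemma numbers refer to arXiv:1509.04796.

\bibitem{Rosen} Rosen, D. (1954). A class of continued fractions associated with certain properly discontinuous groups. Duke Mathematical Journal, 21, 549--563.

\bibitem{SS} Schmidt, T. A., \& Sheingorn, M. (1995). Length spectra of the Hecke triangle groups. Mathematische Zeitschrift, 220, 369--397.

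\bibitem{Taha} Taha, D. (2018). The Boca-Cobeli-Zaharescu map analogue for the Hecke triangle groups $G_q$. arXiv:1810.10668.

\bibitem{Taha2} Taha, D. (2019). On cross sections to the geodesic and horocycle flows on quotients of $\SL(2,\RR)$ by Hecke triangle groups $G_q$. arXiv:1906.07250.

\bibitem{UW} Uyanik, C., \& Work, G. (2016). The distribution of gaps for saddle connections on the octagon. International Mathematics Research Notices, 2016(18), 5569--5602.

\end{thebibliography}
\end{document}
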